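\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\logit}{logit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\roman*),noitemsep,topsep=2pt}

\begin{document}
\title{Discretionary Disclosure with General Evidence Costs:\\ Existence, Uniqueness, and Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender covertly acquires costly evidence and may pay a fee to certify it. An equilibrium exists for every prior and every lower semicontinuous cost of evidence. For convex costs, we find the exact threshold on the marginal cost of precision up to which the equilibrium is unique. Just above it, there can be arbitrarily many equilibria. Vanishing costs make evidence coarse but, at all except countably many fees, eliminate no free-learning disclosure cutoff. They select the Pareto-worst free-learning equilibrium, whatever the technology, if and only if that cutoff is unique.
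\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

This paper concerns a seller who privately commissions a test of her product and then decides whether to pay to have the result certified. \citet{wz}, henceforth WZ, introduced this game. They assume that the prior cdf is strictly log-concave and that the cost of evidence is the expectation of a smooth, strictly convex function of the posterior mean. Their main theorem (Theorem 4.4) says that an equilibrium exists and need not be unique. Their Theorem 5.2 says that, as evidence becomes cheap, equilibria approach the Pareto-worst equilibrium of the game with free evidence.

These results raise three questions. Does existence depend on the assumptions about the prior and the cost? When exactly is the equilibrium unique? And what do vanishing costs select in general?

We find that existence needs none of those assumptions (Theorem \ref{exist}). The prior is arbitrary, and the cost may be nonseparable, nonconvex, or infinite on some experiments. The sender never has to randomize over more than two pass/fail tests. She need not randomize at all if the cost is convex, or if its \emph{sorting price} is at most one. The sorting price is the largest marginal cost of making a test more accurate while holding its failure rate fixed. The constant one cannot be improved.

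Our central result is a sharp answer to the uniqueness question (Theorem \ref{unique}). For each prior $F$ and each fee $\gamma$ at which learning is possible, we give an explicit number $\Lambda^*(F,\gamma)$. Every strictly monotone, convex cost with sorting price at most $\Lambda^*$ yields a unique equilibrium outcome. Under any larger bound, there are costs in WZ's own class with arbitrarily many. For the uniform prior, $\Lambda^*=1/2$. We also list all equilibria of WZ's model for every prior with a positive density, every cost and every fee. They do so for a uniform prior and a quadratic cost.

Finally, we determine the vanishing-cost limits without log-concavity, convexity or separability (Theorem \ref{select}). Every limit is a pass/fail free-learning equilibrium, and at all but countably many fees every such equilibrium is a limit. This gives a necessary and sufficient condition for WZ's conclusion. Under their assumptions we prove that the equilibrium is already unique before the limit, once evidence is cheap enough. The same holds for mutual information, but it is false for general posterior-separable costs.

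Section \ref{model} sets up the game and Section \ref{bench} recalls the case of free evidence. Section \ref{main} treats existence and uniqueness, Section \ref{pareto} treats vanishing costs, and Section \ref{discus} discusses scope. The equilibrium concept is in Appendix \ref{eqdef} and the proofs are in Appendix \ref{proofs}.

\subsection{Related Work}

WZ is the closest paper. We take from it the game, the observation that costly evidence is binary, and the idea of seeking a fixed point in the value of silence. WZ also report that their findings extend to costs that depend on finitely many posterior moments and to the friction of \citet{dye}. Their class of costs appears in \citet{rrs}, who obtain a Pareto-worst selection in bilateral trade, and is axiomatized by \citet{mm}.

Disclosure fees with exogenous evidence go back to \citet{jov} and \citet{verr}. \citet{bch} study existence and uniqueness in that setting when the fee is random. \citet{dks} and \citet{shishkin} let the sender choose a test whose cost does not depend on its informativeness.

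We also draw on work on flexible information acquisition. Replacing an experiment by the choices it induces is standard \citep{cd}. \citet{dr} characterize the outcomes and cheap-learning limits of finite games that arise under \emph{some} monotone technology. We also determine which limits arise under \emph{every} technology. In coordination games, \citet{my} show that uniqueness turns on the cost of distinguishing nearby states perfectly. Our sorting price is in the spirit of their cheap perfect discrimination condition, although there cheap discrimination produces multiplicity. For mutual information we use the logit rule of \citet{mmk} and \citet{yang}.

\section{The Model}\label{model}

The state $\theta$ has a nondegenerate prior $F$ with mean $\mu$, normalized so that the endpoints of its support are $0$ and $1$. The sender (she) covertly chooses an experiment and observes its result. She then either stays silent or pays $\gamma>0$ to certify her posterior mean. The receiver (he) has quadratic loss, so his action is his expectation of $\theta$. The sender gets that action, less the fee if she pays it and less the cost of her experiment.

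An experiment is a distribution $\tau$ over posteriors that averages to $F$. Experiments carry the weak topology, and $G_\tau$ denotes the distribution of the posterior mean. A \textbf{cost} is a lower semicontinuous function $C$ from experiments to $[0,\infty]$ that vanishes at the uninformative experiment and does not increase under garbling. It is
\begin{enumerate}
\item \textbf{convex} if it is convex in $\tau$;
\item \textbf{strict} if $C(\tau')<C(\tau)$ whenever $C(\tau)<\infty$, $\tau'$ is a garbling of $\tau$, and $G_{\tau'}\ne G_\tau$;
\item a \textbf{WZ cost} if $C(\tau)=\int c\,dG_\tau$, where $c$ is continuous on $[0,1]$, strictly convex, twice differentiable on $(0,1)$, and $c(\mu)=0$.
\end{enumerate}
WZ costs and mutual information are strict and convex. Until Section \ref{pareto}, WZ's scale parameter $\kappa$ is absorbed into $C$.

A \textbf{test} is a measurable $q\colon[0,1]\to[0,1]$, where $q(\theta)$ is the probability that state $\theta$ fails. A sender who runs a test certifies a pass and conceals a failure. Write $C(q)$ for the cost of this binary experiment, and put
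\[
p(q)=\int q\,dF,\qquad m(q)=\int\theta q\,dF .
\]
The two posterior means are $x_L=m/p$ and $x_H=(\mu-m)/(1-p)$. The \textbf{threshold test} $q_p$ fails the lowest fraction $p$ of states, randomizing at an atom if necessary. Up to null sets it is the unique minimizer of $m$ among tests with failure rate $p$, and the minimum is $M(p)=\int_0^pF^{-1}(u)\,du$.

The \textbf{sorting price} $\Lambda(C)$ is the least $\lambda\ge0$ such that
\begin{equation}\label{sort}
C(q_{p(q)})\le C(q)+\lambda\left[m(q)-M(p(q))\right]\quad\text{for every test }q,
\end{equation}
and is $\infty$ if there is none. The bracket measures how badly $q$ sorts the states, so $\Lambda(C)$ bounds the unit cost of correcting its errors.

An equilibrium is \textbf{pure} if the sender does not randomize over experiments, which is the case WZ consider. Its \textbf{outcome} is the joint distribution of the message and the action. We count equilibria by their outcomes.

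Section \ref{secexist} allows any prior. Everywhere else, $F$ has a density $f$ that is positive on $(0,1)$. Log-concavity is assumed only where stated.

\section{Costless Evidence Benchmark}\label{bench}

Define
\[
L(t)=\mathbb E[\theta\mid\theta\le t],\quad H(t)=\mathbb E[\theta\mid\theta\ge t],\quad \xi(t)=t-L(t),\quad \zeta(t)=H(t)-t,
\]
with $L(0)=0$ and $H(1)=1$. Both $L$ and $H$ are continuous and strictly increasing, and $L(1)=H(0)=\mu$. Since $\xi(t)=\int_0^tF(u)\,du/F(t)$, the function $\xi$ is locally absolutely continuous on $(0,1]$, and
\begin{equation}\label{xiprime}
\xi'=1-f\xi/F<1\quad\text{a.e.}
\end{equation}

Suppose evidence is free, and let $\alpha$ be the receiver's action after silence. The sender optimally arranges to be silent exactly when $\theta\le t=\min\{\alpha+\gamma,1\}$, and Bayes' rule requires $\alpha=L(t)$. The set of equilibrium cutoffs is therefore
\[
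\mathcal E=\{t\in(0,1):\xi(t)=\gamma\},\quad\text{together with }t=1\text{ if }\gamma\ge1-\mu .
\]
It is nonempty because $\xi(0)=0$ and $\xi(1)=1-\mu$.

At cutoff $t$ the sender earns $\mu-\gamma(1-F(t))$, whatever else she learns. Given $t$, the receiver is worst off in the \textbf{pass/fail outcome} $O_t$, in which the only value ever certified is $H(t)$. So if $\mathcal E=\{t\}$, then $O_t$ is \textbf{Pareto-worst}: no free-learning equilibrium gives either player less.

\section{Main Analysis}\label{main}

\subsection{Existence}\label{secexist}

Put $s=\alpha+\gamma$. Running the test $q$ earns the sender $\mu-\gamma+V_s(q)$, where
\[
V_s(q)=s\,p(q)-m(q)-C(q).
\]
Call $q$ \textbf{optimal at $s$} if it maximizes $V_s$. A \textbf{plan} is an experiment together with a disclosure rule. Each plan induces a test, namely the probability of silence in each state.

\begin{lemma}\label{reduce}
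An optimal test exists at every $s$, and the optimal tests have a closed graph in the weak$^*$ topology of $L^\infty(F)$. Optimal tests are optimal plans, and optimal plans induce optimal tests. If $C$ is strict, an optimal plan has the same outcome as its test. If $C$ is convex, every equilibrium has the outcome of a pure one.
\end{lemma}

A pure equilibrium thus amounts to a number $\alpha$ and a test that is optimal at $\alpha+\gamma$ and satisfies $m=\alpha p$.

\begin{theorem}\label{exist}
\leavevmode
\begin{enumerate}
\item For every prior, cost and fee, there is an equilibrium in which the sender randomizes over at most two tests.
\item If $C$ is convex, or if $\Lambda(C)\le1$, there is a pure equilibrium.
\item Let $F$ be uniform and $\gamma=1/8$. For every $\Lambda>1$ there is a continuous, strict cost with $\Lambda(C)<\Lambda$ and no pure equilibrium.
\end{enumerate}
\end{theorem}

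WZ's proof shows that the optimal distribution of posterior means is unique and continuous in $\alpha$. Neither property holds here. We use only that $m-\alpha p$ is nonnegative at $\alpha=0$ and nonpositive at $\alpha=1$. When $\Lambda(C)\le1$, threshold tests are optimal, and monotonicity takes the place of convexity.

\subsection{Some Properties of Equilibria}

For a WZ cost the game can be solved completely. Let $D(x,y)=c(x)-c(y)-c'(y)(x-y)$. For $t\in(0,1)$, set
\[
x_L=\mu-(1-F(t))d,\qquad x_H=\mu+F(t)d,\qquad \Delta=c'(x_H)-c'(x_L),
\]
where $d$ is the largest number in $[0,H(t)-L(t)]$ for which $\Delta\le1$. Then define
\[
\Gamma(t)=D(x_L,x_H)+(1-\Delta)(t-x_L).
\]

\begin{proposition}\label{list}
For a WZ cost, the equilibrium outcomes are exactly the following.
\begin{enumerate}
\item For each $t\in(0,1)$ with $\Gamma(t)=\gamma$, the sender obtains and conceals $x_L$ with probability $F(t)$, and otherwise certifies $x_H$.
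\item If $\gamma\le\inf_x\{x+D(x,\mu)\}$, she learns nothing and certifies.
\item If $\gamma\ge\sup_x\{x-\mu-D(x,\mu)\}$, she learns nothing and stays silent.
\end{enumerate}
Moreover, $\Lambda(C)=\sup_{t\in(0,1)}\{c'(H(t))-c'(L(t))\}\le c'(1)-c'(0)$.
\end{proposition}

Whenever $c'(H(t))-c'(L(t))\le1$, the test in (i) is the threshold test with cutoff $t$. Since $D(L,H)=\int_L^H(x-L)\,dc'(x)$, we then have
\begin{equation}\label{eta}
\Gamma(t)=\xi(t)+\eta(t),\qquad\text{where}\quad \eta(t)=\int_{L(t)}^{H(t)}(x-t)\,dc'(x).
\end{equation}

We next ask how far a general cost can move the cutoff from its free-learning value. For $t\in(0,1)$, let
\[
r(t)=\max\left\{\frac{\xi(t)-\gamma}{\xi(t)},\ \frac{\gamma-\xi(t)}{\zeta(t)}\right\}\ge0 .
\]

\begin{proposition}\label{range}
Let $\lambda\in(0,1)$. If $\Lambda(C)\le\lambda$, every optimal test is a threshold test. A point $t\in(0,1)$ is an equilibrium cutoff for some strict, convex cost with $\Lambda(C)\le\lambda$ if and only if $r(t)<\lambda$, that is,
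\[
(1-\lambda)\xi(t)<\gamma<\xi(t)+\lambda\zeta(t).
\]
In that case a WZ cost will do.
\end{proposition}

Let $\bar\gamma=\max_{t\in[0,1]}\{H(t)-L(t)\}$, which is at least $\max\{\mu,1-\mu\}$.

\begin{corollary}\label{highfee}
Some strict, convex cost admits an equilibrium with information transmission if and only if $\gamma<\bar\gamma$, and then some WZ cost does. If $\gamma>\bar\gamma$, silence is the unique equilibrium outcome for every strict, convex cost.
\end{corollary}

This amends the remark in WZ's Section 4.2 that $\gamma\ge1-\mu$ rules out evidence acquisition. For example, $F(\theta)=(\theta+\theta^2)/2$ satisfies their assumptions and has $1-\mu=5/12<7/12\le\bar\gamma$.

\subsection{Uniqueness}

Define
\[
\Lambda^*(F,\gamma)=\essinf_{t\in(0,1)}\ \max\{\xi'(t),\,r(t)\}.
\]
If $\gamma<\bar\gamma$, then $r<1$ on an interval, so \eqref{xiprime} gives $0\le\Lambda^*<1$.

\begin{theorem}\label{unique}
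Let $0<\gamma<\bar\gamma$.
\begin{enumerate}
\item Every strict, convex cost with $\Lambda(C)\le\Lambda^*(F,\gamma)$ has a unique equilibrium outcome.
\item For every $\Lambda>\Lambda^*(F,\gamma)$ and every $n$, there is a WZ cost with $c$ analytic and $\Lambda(C)\le c'(1)-c'(0)<\Lambda$ that has at least $n$ equilibrium outcomes with information transmission.
\end{enumerate}
\end{theorem}

The two terms in $\Lambda^*$ have separate roles. A sorting price above $r(t)$ allows $t$ to be an equilibrium cutoff. A sorting price above $\xi'(t)$ allows the fee that supports a cutoff to fall as the cutoff rises past $t$. Multiplicity becomes possible exactly when both can happen at the same point.

Since $\Lambda^*<1$, no assumption on the prior alone delivers uniqueness at these fees. A joint assumption on the prior and the cost does.

\begin{corollary}\label{rho}
If $F^\rho$ is concave for some $\rho>0$, every strict, convex cost with $\Lambda(C)\le\rho/(1+\rho)$ has a unique equilibrium outcome at every fee. The bound is sharp for $F(\theta)=\theta^{1/\rho}$.
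\end{corollary}

\subsection{Uniform Prior Example}

For the uniform prior, $\xi(t)=t/2$, $\zeta(t)=(1-t)/2$ and $\bar\gamma=1/2$. Hence $\Lambda^*=1/2$ at every fee below $1/2$. With sorting price at most $\lambda<1$, the possible interior cutoffs are those satisfying
\[
\frac{2\gamma-\lambda}{1-\lambda}<t<\frac{2\gamma}{1-\lambda}.
\]
The quadratic cost $c(x)=\kappa(x-1/2)^2$ has sorting price $\kappa$. Proposition \ref{list} gives $\Gamma(t)=\kappa/4+(1-\kappa)t/2$ for $\kappa\le1$ and $\Gamma\equiv1/(4\kappa)$ for $\kappa\ge1$, which recovers WZ's example. Multiplicity starts at sorting price $1$ for this cost, whereas other costs produce it just above $1/2$.

\section{When the Pareto-Worst Equilibrium Is Selected}\label{pareto}

Now let the cost be $\kappa C$ with $\kappa\downarrow0$. Call $C$ \textbf{admissible} if it is strict and every threshold test is an $L^1(F)$ limit of tests of finite cost. Such a cost need not be convex, and threshold tests themselves may be infinitely costly. Say that $t$ \textbf{survives} if there are equilibria, one for each $\kappa$, whose outcomes converge weakly to $O_t$.

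\begin{theorem}\label{select}
\leavevmode
\begin{enumerate}
\item For an admissible cost, every sequence of equilibria with $\kappa\downarrow0$ has a subsequence whose outcomes converge to $O_t$ for some $t\in\mathcal E$.
\item Every $t\in\mathcal E$ survives under some WZ cost. It survives under every admissible cost if and only if $t=1$ or $t$ is not a (weak) local extremum of $\xi$. In particular, outside a countable set of fees that depends only on $F$, all of $\mathcal E$ survives under every admissible cost.
\item All equilibria converge to a Pareto-worst free-learning outcome, under every admissible cost, if and only if $\mathcal E$ is a singleton. This holds at every fee if and only if $t\mapsto\int_0^tF(u)\,du$ is strictly log-concave on $(0,1]$.
\end{enumerate}
\end{theorem}

Cheap evidence thus removes all detail from certified news, but it typically does not choose among cutoffs. Even the cutoff that the sender likes best survives. For a strict, convex cost with finite sorting price, Proposition \ref{range} also gives a rate: once $\kappa\Lambda(C)<1$, every interior equilibrium cutoff satisfies $|\xi(t)-\gamma|<\kappa\Lambda(C)$.

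It remains to ask whether the equilibrium is unique before the limit is reached.

\begin{proposition}\label{cheap}
Let $F$ be log-concave and $0<\gamma<1-\mu$. The equilibrium outcome under $\kappa C$ is unique for all sufficiently small $\kappa>0$ if $C$ is (a) strict and convex with finite sorting price, (b) any WZ cost, or (c) mutual information.

In contrast, for the uniform prior and $\gamma=1/4$, there is a continuous, strict, posterior-separable cost with at least two equilibrium outcomes for every $\kappa\in(0,1/4]$.
\end{proposition}

\section{Discussion}\label{discus}

The existence argument needs even less than we have assumed. Let the sender value the action by any continuous function $u$. Let her be unable to certify with an independent probability $\varepsilon\ge0$, as in \citet{dye}, and drop monotonicity of $C$. A plan is then described by $\tau$ and the measure $\omega$ of concealed posterior means, where $\varepsilon G_\tau\le\omega\le G_\tau$. These pairs form a compact set. The payoff
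\[
u(\alpha)\,\omega([0,1])+\int(u-\gamma)\,d(G_\tau-\omega)-C(\tau)
\]
is upper semicontinuous in the plan, and continuous in $\alpha$ uniformly over plans. So optimal plans exist and have a closed graph. With $p=\omega([0,1])$ and $m=\int x\,d\omega$, the proof of Theorem \ref{exist}(i) applies unchanged and gives an equilibrium with at most two plans.

Our uniqueness results are narrower. They use the linear payoff and the convexity of $C$. Theorem \ref{unique} is exact across all costs with a given bound on the sorting price, and Proposition \ref{list} settles each individual WZ cost. We do not give a criterion for an arbitrary individual cost outside that class.

\appendix

\section{Equilibrium Definition}\label{eqdef}

The receiver answers a certificate $x$ with the action $x$, and silence with an action $\alpha\in[0,1]$. An \textbf{equilibrium} consists of $\alpha$ and a finitely supported lottery over plans such that
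\begin{enumerate}
\item every plan in the support maximizes the sender's expected payoff given $\alpha$;
\item $\alpha=\mathbb E[\theta\mid\text{silence}]$ if silence has positive probability.
\end{enumerate}
Condition (ii) says that $m-\alpha p$ has mean zero under the lottery. After a deviation to another experiment, the sender certifies if and only if $x\ge\alpha+\gamma$, which is sequentially rational. The equilibrium is pure if the lottery is degenerate. If silence has probability zero, lowering $\alpha$ to $0$ preserves the equilibrium and its outcome, so we take $\alpha=0$ in that case.

\section{Omitted Proofs}\label{proofs}

\subsection{Lemma \ref{reduce} Proof}
\begin{proof}
The set of tests is weak$^*$ compact and metrizable, and $p$ and $m$ are continuous on it. If $q_n\to q$, the measures $q_n\,dF$ and $(1-q_n)\,dF$ converge weakly, and hence so do the binary experiments. Thus $V_s(q)$ is jointly upper semicontinuous and attains a maximum $U(s)$. This maximum is finite and $1$-Lipschitz in $s$, so the set $\{(s,q):V_s(q)\ge U(s)\}$ is closed.

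A plan with experiment $\tau$ and induced test $q$ earns $\mu-\gamma+sp(q)-m(q)-C(\tau)$. Since $q$ is a garbling of $\tau$, we have $C(q)\le C(\tau)$. The plan is therefore optimal if and only if $q$ is optimal and $C(q)=C(\tau)$.

Let $X$ be the posterior mean under an optimal plan, and let $Y$ be its expectation given the decision whether to certify. If $C$ is strict, $X$ and $Y$ have the same distribution. Then $\mathbb E(X-Y)^2=\mathbb EX^2-\mathbb EY^2=0$, so the plan and its test have the same outcome.

Finally, a lottery over plans can be run as a single plan whose experiment also reveals which plan was drawn. The outcome is unchanged, and if $C$ is convex the cost is no higher.
\end{proof}

\subsection{Theorem \ref{exist} Proof}
\begin{proof}
(i) Let $A^+$ be the set of $\alpha\in[0,1]$ for which some test optimal at $\alpha+\gamma$ has $m-\alpha p\ge0$. Define $A^-$ with the reverse inequality. By Lemma \ref{reduce} and compactness, these sets are closed and cover $[0,1]$. At a point of $A^+\cap A^-$, some lottery over two optimal tests gives $m-\alpha p$ mean zero, and so is an equilibrium. By connectedness,
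\begin{equation}\label{ivt}
\text{every subinterval of $[0,1]$ that meets $A^+$ and $A^-$ contains an equilibrium $\alpha$.}
\end{equation}
Since $0\le m\le p$, we have $0\in A^+$ and $1\in A^-$.

(ii) The convex case follows from (i) and Lemma \ref{reduce}. If $\Lambda(C)\le1$, then \eqref{sort} gives $V_s(q_{p(q)})\ge V_s(q)$, so some threshold test is optimal. Let $P(s)$ be the largest maximizer of the upper semicontinuous function $p\mapsto sp-M(p)-C(q_p)$. Adding the optimality inequalities at two values of $s$ shows that $P$ is nondecreasing. So is $M(p)/p$, which we set to $0$ at $p=0$. Hence $\alpha\mapsto M(P(\alpha+\gamma))/P(\alpha+\gamma)$ is a nondecreasing self-map of $[0,\mu]$. By Tarski's theorem it has a fixed point, and this gives a pure equilibrium.

(iii) Write $I_G(y)=\int(y-x)^+\,dG(x)$. Let $G_0$ be uniform on $[0.1,0.9]$. It is generated by showing $\theta$ with probability $0.8$ and an independent uniform draw otherwise. On $[0.1,0.9]$, the function $R=I_F-I_{G_0}$ has $R'(y)=(1-2y)/8$. Fix $\lambda\in(1,\Lambda)$, put $k=R(0.3)=R(0.7)>0$, and define
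\[
e(\tau)=\max_{y\in[0,1]}\{I_{G_\tau}(y)-I_{G_0}(y)\}\ge0,\qquad C_0(\tau)=\min\{k,\lambda e(\tau)\}.
\]
This is a continuous cost. A test with distribution of posterior means $G$ has $I_G(y)\ge\max\{0,py-m,y-\mu\}$, with equality for threshold tests. Replacing $q$ by $q_{p(q)}$ therefore raises $e$ by at most $m-M(p)$, so $\Lambda(C_0)\le\lambda$.

In any equilibrium the sender earns at most $\mu$ and can secure $\alpha$. Hence $\alpha\le1/2$ and $s\in[1/8,5/8]$. The threshold test with cutoff $s$ gives $V_s\ge I_F(s)-k$. Failing the realizations of $G_0$ below $s$ is free and gives $V_s=I_{G_0}(s)$. Let $q$ be optimal at $s$. There are two cases.

If $C_0(q)=k$, then $sp-m\ge I_F(s)$, so $q$ is the threshold test with cutoff $s$. Optimality also requires $R(s)\ge k$, so $s\ge0.3$. Thus $p>0$ and $s-x_L=s/2\ge0.15$.

If $C_0(q)=\lambda e$, then $V_s(q)\le I_{G_0}(s)-(\lambda-1)e$. This forces $e=0$ and $sp-m=I_{G_0}(s)$. Optimality requires $R(s)\le k$, so $s\le0.3$. The line $y\mapsto py-m$ lies below $I_{G_0}$ and touches it at $s$, so it is the tangent there. Thus $p=G_0(s)>0$, $x_L=(0.1+s)/2$, and $s-x_L\le0.1$.

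A pure equilibrium with $p>0$ needs $s-x_L=1/8$, so $C_0$ has none. Now let $C_\varepsilon=C_0+\varepsilon\operatorname{Var}(G_\tau)$. This cost is continuous and strict, and its sorting price is at most $\lambda+2\varepsilon$ by the last claim of Proposition \ref{list}. Suppose it had pure equilibria $(\alpha_\varepsilon,q_\varepsilon)$ along a sequence $\varepsilon\downarrow0$. Each $q_\varepsilon$ is within $\varepsilon$ of optimal under $C_0$. By compactness and upper semicontinuity, a limit point would be a pure equilibrium under $C_0$. So $C_\varepsilon$ has the required properties for small $\varepsilon$.
\end{proof}

\subsection{Proposition \ref{list} Proof}
\begin{proof}
By Lemma \ref{reduce} it suffices to consider pure equilibria in tests. The feasible pairs $(p,m)$ form the convex set $M(p)\le m\le\mu-M(1-p)$. The cost of such a pair is
\[
K(p,m)=p\,c\!\left(\frac mp\right)+(1-p)\,c\!\left(\frac{\mu-m}{1-p}\right)=pD(x_L,\mu)+(1-p)D(x_H,\mu).
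\]
As a sum of perspectives of $c$, the function $K$ is convex. Near any feasible point with $0<p<1$ it is continuously differentiable. With $\Delta=c'(x_H)-c'(x_L)$,
\begin{equation}\label{grad}
K_m=-\Delta,\qquad K_p=D(x_L,x_H)+x_L\Delta .
\end{equation}
By convexity in $m$, the least $\lambda$ satisfying \eqref{sort} at failure rate $p$ is $-K_m(p,M(p))$. This gives the formula for $\Lambda(C)$.

Fix $p=F(t)\in(0,1)$. The derivative of $m+K$ in $m$ is $1-\Delta$. It is strictly increasing in $m$ and equals $1$ at $m=p\mu$. So the unique best $m$ is the one that yields the $x_L$ and $x_H$ in the definition of $\Gamma$. At that point only the constraint $M(p)\le m$ can bind. This constraint is continuously differentiable with nonzero gradient, and the program is concave, so the Kuhn--Tucker conditions are necessary and sufficient. The multiplier is $1-\Delta$ and $M'(p)=t$. Hence the pair is optimal at $s$ if and only if
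\[
s=K_p+(1-\Delta)t=x_L+\Gamma(t).
\]
Equilibrium requires $s=x_L+\gamma$, which gives (i).

Next, $p=0$ is optimal at $s$ if and only if every feasible pair satisfies
\[
p\,[s-x_L-D(x_L,\mu)]-(1-p)D(x_H,\mu)\le0 .
\]
The condition $s\le\inf_x\{x+D(x,\mu)\}$ is clearly sufficient. It is also necessary, because any fixed $x_L\in(0,1)$ is feasible for small $p$, and then $D(x_H,\mu)=o(p)$. Setting $s=\gamma$ gives (ii).

Symmetrically, the gain over $p=1$ is $(1-p)[x_H-s-D(x_H,\mu)]-pD(x_L,\mu)$. So $p=1$ is optimal if and only if $s\ge\sup_x\{x-D(x,\mu)\}$. Setting $s=\mu+\gamma$ gives (iii).
\end{proof}

\subsection{Proposition \ref{range} Proof}

If $\Lambda(C)\le\lambda<1$, replacing $q$ by $q_{p(q)}$ raises $V_s$ by at least $(1-\lambda)(m-M(p))$. Hence only threshold tests are optimal. The next lemma is also the main step toward Theorem \ref{unique}. For $\lambda\in(0,1)$, put
\begin{equation}\label{z}
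z(t)=t+\frac{\gamma-\xi(t)}{\lambda}.\qquad\text{For }t\in(0,1),\quad r(t)<\lambda\iff L(t)<z(t)<H(t).
\end{equation}

\begin{lemma}\label{subgrad}
Let $C$ be strict and convex with $\Lambda(C)\le\lambda<1$. An equilibrium cutoff $t\in[0,1]$ satisfies $z(t)>L(t)$ if $t>0$, and $z(t)<H(t)$ if $t<1$. Two equilibrium cutoffs $t_1<t_2$ satisfy $z(t_1)<z(t_2)$.
\end{lemma}

\begin{proof}
Let $J(p)=C(q_p)+\lambda M(p)$ on $[0,1]$, and let $J=\infty$ elsewhere. Applying \eqref{sort} to constant tests shows that $J$ is finite on $[0,1]$. Also $J(0)=0$, $J(1)=\lambda\mu$ and $J\ge\lambda M$.

For $\beta\in(0,1)$, the test $q=\beta q_{p_1}+(1-\beta)q_{p_2}$ is a garbling of the corresponding mixture of the two experiments. By \eqref{sort}, monotonicity and convexity,
\[
J(\beta p_1+(1-\beta)p_2)\le C(q)+\lambda m(q)\le\beta J(p_1)+(1-\beta)J(p_2).
\]
If $0<p_1<p_2<1$, the mixture has four distinct posterior means and $q$ has two, so the second inequality is strict. Thus $J$ is convex and is affine on no interval, which makes it strictly convex on $[0,1]$.

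The sender maximizes $sp-(1-\lambda)M(p)-J(p)$. Here $M$ is convex and continuously differentiable on $[0,1]$, with $M'(F(t))=t$. So cutoff $t$ is optimal if and only if $s-(1-\lambda)t\in\partial J(F(t))$. In equilibrium $s=L(t)+\gamma$, including at $t=0$ by our convention. The condition becomes
\[
\lambda z(t)\in\partial J(F(t)).
\]
Strict convexity gives the last claim at once. With $p=F(t)$, it also gives
\[
\lambda z(t)>\frac{J(p)-J(0)}{p}\ge\lambda L(t)\ \text{ if }p>0,\qquad
\lambda z(t)<\frac{J(1)-J(p)}{1-p}\le\lambda H(t)\ \text{ if }p<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
Necessity follows from Lemma \ref{subgrad} and \eqref{z}. For sufficiency, let $c''$ range over the positive continuous functions on $[0,1]$ with integral at most $\lambda$. Each defines a WZ cost with $\Lambda(C)\le\lambda$. This set of functions is convex, so the resulting values of $\eta(t)$ in \eqref{eta} form an interval. Concentrating $c''$ just above $L(t)$ or just below $H(t)$ shows that the interval contains $(-\lambda\xi(t),\lambda\zeta(t))$. If $r(t)<\lambda$, we can therefore choose $\eta(t)=\gamma-\xi(t)$ and apply Proposition \ref{list}.
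\end{proof}

\subsection{Corollary \ref{highfee} Proof}
\begin{proof}
If $\gamma<\bar\gamma$, then $r(t)<1$ for some $t$, and Proposition \ref{range} applies. Conversely, by Lemma \ref{reduce}, information transmission requires an equilibrium test with $p=F(t)\in(0,1)$. Comparing it with $q\equiv1$ gives $(1-p)(x_H-s)\ge C(q)$. Thus $x_H\ge s>x_L$. Strictness then gives $C(q)>0$, so in fact $x_H>s=x_L+\gamma$. Hence $\gamma<x_H-x_L\le H(t)-L(t)\le\bar\gamma$. Finally, an equilibrium with $p=0$ requires $\gamma\le\mu\le\bar\gamma$.
\end{proof}

\subsection{Theorem \ref{unique} Proof}
\begin{proof}
(i) Let $\lambda=\Lambda(C)$. Then $\lambda\le\Lambda^*$ and $\lambda<1$, and strictness gives $\lambda>0$. An equilibrium exists, and its outcome is determined by its cutoff. Suppose $t_1<t_2$ are equilibrium cutoffs. By Lemma \ref{subgrad},
\[
z(t_1)<z(t_2),\qquad z(t_1)<H(t_1),\qquad L(t_2)<z(t_2).
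\]
We use only these three inequalities, so by continuity we may assume $0<t_1<t_2<1$. Then also $L(t_2)<\mu<H(t_1)$, and therefore
\[
u=\max\{z(t_1),L(t_2)\}<v=\min\{z(t_2),H(t_1)\}.
\]
Let $t''$ be the first point of $[t_1,t_2]$ at which $z=v$, and let $t'$ be the last point of $[t_1,t'']$ at which $z=u$. For $t\in(t',t'')$,
\[
L(t)\le u<z(t)<v\le H(t).
\]
By \eqref{z}, $r<\lambda\le\Lambda^*$ on this interval. The definition of $\Lambda^*$ then forces $\xi'\ge\Lambda^*\ge\lambda$ almost everywhere on it, so $z'=1-\xi'/\lambda\le0$ almost everywhere. Since $z$ is absolutely continuous on $[t',t'']$, we get $v\le u$, a contradiction.

(ii) Choose a point $t_0\in(0,1)$ at which $\xi$ is differentiable, and a number $\lambda$, such that
\[
\max\{\xi'(t_0),r(t_0)\}<\lambda<\min\{\Lambda,1\}.
\]
Put $\beta=\lambda-\xi'(t_0)>0$ and $z_0=z(t_0)$. By \eqref{z}, $z_0\in(L(t_0),H(t_0))$. For small $\varepsilon>0$, define
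\[
\nu=\lambda\delta_{z_0}+\frac{\beta\varepsilon}{\zeta(t_0)}\sum_{i=1}^n\delta_{H(t_0+(i-1/2)\varepsilon)},\qquad
\Gamma_\nu(t)=\xi(t)+\int_{(L(t),H(t))}(x-t)\,d\nu(x),
\]
where $\delta_x$ is the unit mass at $x$. Consider the $2n$ points $t_j^\pm=t_0+(j\pm1/4)\varepsilon$, for $j=1,\dots,n$. At $t=t_j^\pm$, the term $\xi(t)$ and the atom at $z_0$ together contribute
\[
\xi(t)+\lambda(z_0-t)=\gamma-\beta(j\pm1/4)\varepsilon+o(\varepsilon).
\]
Because $H$ is strictly increasing, exactly the first $j$ of the other atoms lie in $(L(t),H(t))$. Each contributes $\beta\varepsilon+o(\varepsilon)$. Hence
\[
\Gamma_\nu(t_j^\pm)=\gamma\mp\beta\varepsilon/4+o(\varepsilon).
\]
Fix $\varepsilon$ so small that $\Gamma_\nu(t_j^-)>\gamma>\Gamma_\nu(t_j^+)$ for every $j$, that $\nu$ has mass below $\min\{\Lambda,1\}$, and that no $L(t_j^\pm)$ or $H(t_j^\pm)$ is an atom of $\nu$.

Let $c''$ be the convolution of $\nu$ with a centered Gaussian density, and set $c(\mu)=c'(\mu)=0$. Then $c$ is analytic and strictly convex, and $c'(1)-c'(0)<\min\{\Lambda,1\}$. So \eqref{eta} holds throughout, and $\Gamma$ is continuous. As the variance of the Gaussian tends to zero, $\Gamma(t_j^\pm)\to\Gamma_\nu(t_j^\pm)$. For a small variance, $\Gamma-\gamma$ therefore has a root in each of the $n$ disjoint intervals $(t_j^-,t_j^+)$. By Proposition \ref{list} these roots are equilibrium cutoffs, and they have distinct probabilities of silence.
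\end{proof}

\subsection{Corollary \ref{rho} Proof}
\begin{proof}
Write $h=f/F$. For almost every $t$, concavity gives $F(u)^\rho\le F(t)^\rho[1-\rho h(t)(t-u)]$ for all $u\in[0,t]$. Taking the power $1/\rho$ and integrating yields $h(t)\xi(t)\le1/(1+\rho)$. By \eqref{xiprime}, $\xi'\ge\rho/(1+\rho)$, so $\Lambda^*\ge\rho/(1+\rho)$ at every fee. The proof of Theorem \ref{unique}(i) used $\gamma<\bar\gamma$ only to obtain $\Lambda(C)<1$, so it applies at every fee here.

For $F(\theta)=\theta^{1/\rho}$ we have $\xi'\equiv\rho/(1+\rho)$. If $\gamma<1-\mu$, the continuous function $r$ has a zero, so $\Lambda^*=\rho/(1+\rho)$. Theorem \ref{unique}(ii) gives sharpness.
\end{proof}

\subsection{Theorem \ref{select} Proof}
\begin{proof}
Let $U_\kappa(s)$ be the maximum of $sp-m-\kappa C$, and let $U_0(s)=\int(s-\theta)^+dF$. Then $U_\kappa\le U_0$. Approximating $\mathbf 1_{\{\theta\le s\}}$ by tests of finite cost shows that $U_\kappa(s)\to U_0(s)$. These functions are all $1$-Lipschitz, so the convergence is locally uniform. Any test $q$ optimal at $s$ under $\kappa C$ satisfies
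\[
\int|s-\theta|\,\bigl|q-\mathbf 1_{\{\theta\le s\}}\bigr|\,dF=U_0(s)-(sp-m)\le U_0(s)-U_\kappa(s).
\]
As $F$ has no atoms, it follows that
\begin{equation}\label{conv}
\text{if $\kappa_n\to0$ and $s_n\to s$, the tests optimal at $s_n$ converge to $\mathbf 1_{\{\theta\le s\}}$ in $L^1(F)$,}
\end{equation}
uniformly over the choice of optimal test.

(i) Pass to a subsequence along which $s_n=\alpha_n+\gamma\to s\ge\gamma$, and put $t=\min\{s,1\}$. By \eqref{conv}, the probability of silence tends to $F(t)>0$, and Bayes' rule gives $s-\gamma=L(t)$. Hence $t\in\mathcal E$. By strictness, each plan in use certifies only the value $x_H$ of its test. If $t<1$, these values tend uniformly to $H(t)$. If $t=1$, the probability of certification vanishes. In both cases the outcomes converge to $O_t$.

(ii) If $1\in\mathcal E$, learning nothing and staying silent is an equilibrium for every cost. So let $t\in\mathcal E$ be interior.

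Suppose $t$ is not a local extremum. Arbitrarily near $t$ there are $s'$ and $s''$ with $\xi(s')<\gamma<\xi(s'')$. The corresponding values of $\alpha$ are near $L(t)\in(0,1)$. By \eqref{conv}, at a fixed $s\in(0,1)$ the optimal tests satisfy
\[
m-(s-\gamma)p\longrightarrow F(s)\,(\gamma-\xi(s)).
\]
For all small $\kappa$, \eqref{ivt} therefore gives an equilibrium with $\alpha+\gamma$ between $s'$ and $s''$. For each $\kappa$, choose an equilibrium that minimizes $|\alpha+\gamma-t|$ to within $\kappa$. Then $\alpha+\gamma\to t$, and the argument in (i) shows that $t$ survives.

Next take a WZ cost with $c''$ positive and continuous on $[0,1]$. By \eqref{eta}, for small $\kappa$ the interior equilibrium cutoffs under $\kappa C$ are the roots of $\xi+\kappa\eta=\gamma$, where $\eta$ is continuous. As in the proof of Proposition \ref{range}, we can make $\eta(t)$ negative, zero or positive. If $\eta(t)=0$, then $t$ survives. If $t$ is a local maximum of $\xi$, choose $\eta(t)<0$. Then $\xi+\kappa\eta<\gamma$ on a neighborhood of $t$ that does not depend on $\kappa$, so $t$ does not survive. For a local minimum, choose $\eta(t)>0$.

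Each local extreme value of $\xi$ is its maximum or minimum over some interval with rational endpoints. There are thus only countably many such values.

(iii) If $\mathcal E=\{t\}$, part (i) gives convergence to $O_t$, which is Pareto-worst by Section \ref{bench}. If $\mathcal E$ contains $t_1<t_2$, then $t_2$ survives under some WZ cost, and the sender strictly prefers $O_{t_2}$ to $O_{t_1}$.

Finally, $\xi$ is continuous, positive on $(0,1]$, and runs from $0$ to $1-\mu$. So $\mathcal E$ is a singleton at every fee if and only if $\xi$ is injective, that is, strictly increasing. Since $1/\xi$ is the derivative of $\log\int_0^tF$, this is the stated log-concavity condition. The last equivalence is standard; see \citet{bb}.
\end{proof}

\subsection{Proposition \ref{cheap} Proof}
\begin{proof}
By log-concavity, $h=f/F$ has a nonincreasing version. It is unbounded near $0$, because $\log F$ tends to $-\infty$ there. For any $t_0\in(0,1)$ and almost every $t\ge t_0$,
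\[
F(t)\xi'(t)=\int_0^t[h(u)-h(t)]F(u)\,du\ge\int_0^{t_0}[h(u)-h(t_0)]F(u)\,du>0 .
\]
Hence $\mathcal E=\{t^*\}$ with $t^*\in(0,1)$. Moreover, $\xi'\ge\delta>0$ almost everywhere on a compact interval $N\subset(0,1)$ with $t^*$ in its interior.

(a) We have $r\ge|\xi-\gamma|$, which is bounded away from zero outside $N$. So $\Lambda^*>0$. Since $\Lambda(\kappa C)=\kappa\Lambda(C)$, Theorem \ref{unique} applies for small $\kappa$.

In (b) and (c) the cost is convex and admissible. We may therefore restrict attention to pure equilibria in tests. By Theorem \ref{select}, $(p,s)\to(F(t^*),t^*)$ uniformly over them.

(b) Let $B=c'(H(\max N))-c'(L(\min N))<\infty$. For small $\kappa$, every equilibrium corresponds to a root of $\xi+\kappa\eta=\gamma$ in $N$. Fix $x$, and consider the function
\[
t\longmapsto t+(x-t)\mathbf 1_{\{L(t)<x<H(t)\}} .
\]
It equals $t<x$ while $H(t)\le x$, then equals $x$, and equals $t>x$ once $L(t)\ge x$. So it is nondecreasing on $N$. Integrating it against $dc'(x)$ over $[L(\min N),H(\max N)]$ shows that $\eta(t)+Bt$ is nondecreasing on $N$. Thus $\xi+\kappa\eta$ is strictly increasing on $N$ when $\kappa B<\delta$.

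(c) Let $\mathrm{kl}(\cdot\|\cdot)$ be the relative entropy between Bernoulli distributions. Then $C(q)=\min_{\pi}\int\mathrm{kl}(q(\theta)\|\pi)\,dF$, with the minimum at $\pi=p(q)$. An optimal test with failure rate $p\in(0,1)$ must therefore maximize $(s-\theta)q-\kappa\,\mathrm{kl}(q\|p)$ pointwise. This gives
\[
q(\theta)=\frac1{1+e^{(\theta-u)/\kappa}},\qquad u=s+\kappa\logit p,
\]
where $\logit p=\log(p/(1-p))$. In particular, $u\to t^*$ uniformly over equilibria. Let $p_\kappa(u)$ and $L_\kappa(u)$ be the failure rate and the lower posterior mean of this test. Equilibrium requires
\[
\Phi_\kappa(u)=u-\kappa\logit p_\kappa(u)-L_\kappa(u)=\gamma .
\]
Let $\ell_\kappa$ be the logistic density with scale $\kappa$. Then $p_\kappa'(u)=\int\ell_\kappa(u-\theta)f(\theta)\,d\theta$, and
\[
\Phi_\kappa'(u)=1-\frac{\kappa p_\kappa'}{p_\kappa(1-p_\kappa)}-\frac1{p_\kappa}\int(\theta-L_\kappa)\,\ell_\kappa(u-\theta)f(\theta)\,d\theta .
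\]
Let $(\kappa,u)\to(0,t^*)$. Then $p_\kappa\to F(t^*)$ and $L_\kappa\to L(t^*)$, while $\ell_\kappa\to0$ uniformly outside any neighborhood of zero. By \eqref{xiprime}, $f\le(1-\delta)F/\xi$ almost everywhere on $N$. So $p'_\kappa$ stays bounded, and the last quotient has upper limit at most $1-\delta$. Hence $\Phi_\kappa'>0$ on a fixed interval around $t^*$ for all small $\kappa$, and the equilibrium is unique.

For the counterexample, put $y=\theta-1/2$ and $g=\operatorname{sgn}(y)\sqrt{|y|}$. Define
\[
C(\tau)=\int\left\{(\mathbb E_\nu y)^2+\tfrac12|\mathbb E_\nu g|\right\}d\tau(\nu).
\]
The integrand is continuous and convex in the posterior $\nu$, and its first term makes $C$ strict. For a test, $C(q)=K(p,m)+|\int qg\,d\theta|$, where $K$ corresponds to $c(x)=(x-1/2)^2$.

Consider the threshold test $q^0$ with cutoff $1/2+y_0\in(0,1)$. By \eqref{grad}, $K_p+K_m\theta=y_0/2-y$ at $q^0$. Also $|\int qg\,d\theta|\ge-\int qg\,d\theta$, with equality at $q^0$. Convexity of $K$ thus gives
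\[
C(q)-C(q^0)\ge\int(y_0/2-y-g)(q-q^0)\,d\theta .
\]
Bayes' rule and $\gamma=1/4$ give $s=1/2+y_0/2$. With $k=\kappa/(1-\kappa)$, under the cost $\kappa C$ we obtain
\[
V_s(q)-V_s(q^0)\le(1-\kappa)\int\psi\,(q-q^0)\,d\theta,\qquad\psi=y_0/2-y+kg .
\]
So $q^0$ is an equilibrium test if $\psi\ge0$ for $y<y_0$ and $\psi\le0$ for $y>y_0$.

Take $y_0=4k^2$, which lies in $(0,1/2)$ when $0<\kappa\le1/4$. For $y\ge0$ we have $\psi=(2k-\sqrt y)(k+\sqrt y)$. For $y<0$ we have $\psi=2k^2-k\sqrt{|y|}+|y|>0$. The sign condition therefore holds. Since $\psi$ is odd in $(y,y_0)$, it also holds for $y_0=-4k^2$. Both $1/2+4k^2$ and $1/2-4k^2$ are equilibrium cutoffs.
\end{proof}

\end{document}
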